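\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Covariance Approximation in Deep Random Networks:\\ Complexity, Depth, and Gaussian Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how wide a deep random ReLU network must be for its covariance function to approximate the infinite-width limit uniformly over a set of inputs. For a network with $L$ layers of $N$ neurons, and any subset $T$ of the sphere with Gaussian mean width $w(T)$, we prove that the uniform error vanishes if and only if $N\gg w(T)^2+L$. The complexity of the data and the depth of the network therefore add, rather than multiply. Our bounds are non-asymptotic, do not involve the input dimension, and contain no logarithmic factors. Along the way, we show that the mean width of the normalized hidden representation stays of order at most $1+w(T)$ at every depth, and of order at most $1+\sqrt N/L$ for every input set.
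\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the covariance function of a fully connected ReLU network with Gaussian weights. As the number $N$ of neurons per layer grows, this random function converges to a deterministic kernel, which underlies the description of wide networks as Gaussian processes \cite{neal,chosaul,dfs,lee}. We ask how large $N$ must be for the approximation to hold simultaneously on a given set $T$ of inputs when the depth $L$ is also large. We answer this question for every $T$ in terms of one quantity, the expected supremum $w(T)$ of the canonical Gaussian process on $T$, also known as the Gaussian mean width.

Our first contribution is to control the expected supremum through the layers. For one or two layers, uniform guarantees in terms of $w(T)$ are available \cite{gsb,dgjs}. As observed in \cite{gsb}, extending them to a deep network requires showing that the mean width does not grow as the data propagate. That work bounds covering numbers instead, with a scale that deteriorates by a factor $1+w(T)/\sqrt N$ at each layer. Chaining does not remove the difficulty, since it loses a constant factor each time it is used. We prove that there is no growth at any depth, and that the nonlinearity in fact compresses every input set, at a rate of at least $\sqrt N/L$.

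Our second contribution is a uniform error bound for the covariance function. For one pair of inputs, \cite{dfs} shows that $N\gtrsim L^2\log(L)/\eps^2$ neurons give accuracy $\eps\lesssim 1/L$, and later work reduces the dependence on depth to nearly linear \cite{als,bgw}. Bounds for many inputs have been derived from such estimates by union bounds and nets \cite{als,ab,bgw,infocost}, which multiply the cost of depth by the logarithm of the number of points, or by the dimension. For the related tangent kernel, the uniform bounds obtained or reviewed in \cite{zhou} require $N$ to be exponential in $L$. We show that, for any fixed accuracy, $N\gtrsim w(T)^2+L$ neurons suffice. To our knowledge this is new even when $T$ is finite or is the whole sphere.

Our third contribution is to prove that this condition is necessary for every input set. For a single input, the role of $L/N$ is known from \cite{hn}. We show that $w(T)^2/N$ is a second obstruction, so the two ratios characterize uniform consistency. We also show that the $N^{-1/2}$ term in our upper bound has the optimal dependence on $L$ and $w(T)$.

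The main tool is Gordon's min-max inequality \cite{gordon85,gordon88}, in the stochastic and exponential forms used in \cite{stojnic,toh}. Gaussian comparison has been applied before to injectivity of a ReLU layer \cite{maillard} and to norms of deep autoencoders \cite{berlyand}. Here we apply it once per layer, with leading constant exactly one, and keep a negative second-order term produced by the kink of the activation. That term pays for the errors accumulated over the depth.

Section \ref{sec:main} presents the three main theorems, and Sections \ref{sec:width}, \ref{sec:upper} and \ref{sec:lower} prove them in turn. Section \ref{sec:conclusions} discusses what remains open. Two elementary lemmas are proved in the appendices.

\paragraph{Notation}
We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if also $b\lesssim a$. The letters $c,C$ denote positive absolute constants that may change between occurrences. The Euclidean norm and inner product are $|\cdot|$ and $\ip{\cdot}{\cdot}$. Scalar operations act on vectors coordinatewise, and $t_\pm:=(\pm t)\lor0$. For $z\in\R^N$ we set $P_Nz:=N^{-1}\sum_i z_i$ and $\|z\|:=|z|/\sqrt N$.

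\section{Main Results}\label{sec:main}

Subsection \ref{ssec:main1} introduces the model and bounds the expected supremum of the hidden representation in Theorem \ref{thm:width}. Subsection \ref{ssec:main2} gives the uniform error bound, Theorem \ref{thm:upper}. Subsection \ref{ssec:main3} contains the lower bounds, Theorem \ref{thm:lower}, and the resulting threshold.

\subsection{Propagation of the Expected Supremum}\label{ssec:main1}

Let $\sigma(t):=\sqrt2\,t_+$. The network is defined by
\[
\Phi_0(x):=x,\qquad \Phi_\ell(x):=\frac1{\sqrt N}\,\sigma\big(W_\ell\Phi_{\ell-1}(x)\big),\qquad \ell\ge1 .
\]
Up to the scaling of the input, this is the standard initialization of \cite{he}. All our results hold in the following setting.

\begin{assumption}\label{ass:main}
The integers $d,N,L\ge1$ are arbitrary, and:
\begin{enumerate}[label=(\roman*)]
\item $W_1\in\R^{N\times d}$ and $W_2,W_3,\ldots\in\R^{N\times N}$ are independent matrices with i.i.d.\ standard Gaussian entries.
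\item The input set $T$ is a nonempty subset of the unit sphere $\Sph^{d-1}$. \qed
\end{enumerate}
\end{assumption}

Since $\Phi_L$ is positively homogeneous, (ii) is only a normalization. For a subset $U$ of a Euclidean unit sphere and a standard Gaussian vector $g$, let
\[
w(U):=\E\sup_{x\in U}\ip{g}{x},\qquad w(\emptyset):=0 .
\]
Then $w(T)^2\le d$ always, $w(T)^2\le2\log M$ if $T$ has $M$ points, and $w(T)^2\lesssim s\log(ed/s)$ if $T$ consists of $s$-sparse vectors. The normalized representation of $T$ at depth $L$ is the random set
\[
T_L:=\big\{\Phi_L(x)/|\Phi_L(x)|:\ x\in T,\ \Phi_L(x)\ne0\big\}.
\]

\begin{theorem}\label{thm:width}
Under Assumption \ref{ass:main}, there is an absolute constant $C$ such that
\begin{equation}\label{eq:width}
\E\, e^{w(T_L)}\le C\exp\Big(w(T)\land\frac{C\sqrt N}{L}\Big).
\end{equation}
\end{theorem}

In particular, $w(T_L)\le w(T)+t$ with probability at least $1-Ce^{-t}$. The constant in front of $w(T)$ is one, and no relation between $N$, $L$ and $T$ is required. The second bound in \eqref{eq:width} does not involve $T$: after $L$ layers, even the image of the whole sphere has effective dimension $w(T_L)^2$ of order at most $1+N/L^2$.

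\subsection{Uniform Approximation of the Covariance Function}\label{ssec:main2}

The covariance function of the network and its infinite-width limit \cite{chosaul} are
\[
\widehat k_L(x,x'):=\ip{\Phi_L(x)}{\Phi_L(x')},\qquad k_L(x,x'):=\mathsf K^{\circ L}\big(\ip{x}{x'}\big),
\]
where $\mathsf K(\cos\theta):=\pi^{-1}\big(\sin\theta+(\pi-\theta)\cos\theta\big)$ for $\theta\in[0,\pi]$. Given the earlier layers, $\widehat k_\ell$ is the empirical second moment of $N$ rectified Gaussian fields with covariance $\widehat k_{\ell-1}$. A deep network thus solves $L$ covariance estimation problems in sequence, each with the previous estimate as its ground truth. We study the error
\[
\Err_L:=\sup_{x,x'\in T}\big|\widehat k_L(x,x')-k_L(x,x')\big| .
\]

\begin{theorem}\label{thm:upper}
Under Assumption \ref{ass:main},
\begin{equation}\label{eq:upper}
\E[\Err_L\land1]\lesssim\sqrt{\frac LN}+\bigg[\sqrt{\frac{L\,w(T)^2}{N}}\land\Big(\frac{w(T)^2}{N}\Big)^{1/4}\bigg].
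\end{equation}
Moreover, with the supremum taken over $x,x'\in T$ at which $\Phi_L$ does not vanish,
\begin{equation}\label{eq:cosine}
\E\sup_{x,x'}\bigg|\frac{\widehat k_L(x,x')}{|\Phi_L(x)|\,|\Phi_L(x')|}-k_L(x,x')\bigg|\lesssim\frac{1+w(T)}{\sqrt N}.
\end{equation}
\end{theorem}

By \eqref{eq:upper}, accuracy $\eps$ is reached once
\[
N\gtrsim\frac{L}{\eps^2}+\Big(\frac{L}{\eps^2}\land\frac1{\eps^4}\Big)w(T)^2 .
\]
For $M$ inputs and fixed $\eps$ this reads $N\gtrsim L+\log M$, and for the whole sphere it reads $N\gtrsim L+d$. The bound \eqref{eq:cosine} holds at every depth. It shows that the dependence on $L$ in \eqref{eq:upper} comes entirely from the norms $|\Phi_L(x)|$.

\begin{remark}
The nonlinearity is essential for the additive bound. Suppose that $\sigma$ is replaced by the identity and $T=\Sph^{d-1}$, and write $\widehat k_\ell(x,x')=\ip{x}{S_\ell x'}$. The Wishart moment formula gives $\E[\operatorname{Tr}S_\ell^2\mid S_{\ell-1}]\ge\operatorname{Tr}S_{\ell-1}^2+(\operatorname{Tr}S_{\ell-1})^2/N$. Since $\E S_\ell=I$, we get $\E\operatorname{Tr}(S_L-I)^2\ge Ld^2/N$. The mean squared uniform error of a linear network is therefore at least $Ld/N$. \qed
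\end{remark}

\subsection{Lower Bounds and the Sharp Threshold}\label{ssec:main3}

\begin{theorem}\label{thm:lower}
Suppose that Assumption \ref{ass:main} holds.
\begin{enumerate}[label=(\Alph*)]
\item For every $T$, $N$ and $L$,
\[
\E[\Err_L\land1]\gtrsim\sqrt{\frac{w(T)^2+L}{N}}\land1 .
\]
\item For every $L\ge1$ and $w\ge1$ there are a dimension $d$ and a finite set $T\subset\Sph^{d-1}$ with $w(T)\asymp w$ such that
\[
\liminf_{N\to\infty}\sqrt N\,\E[\Err_L\land1]\gtrsim\sqrt L\,w .
\]
\end{enumerate}
\end{theorem}

Part (B) shows that the product $L\,w(T)^2$ in \eqref{eq:upper} is the true cost of high accuracy for some input sets. Part (A), together with Theorem \ref{thm:upper}, gives the threshold.

\begin{corollary}\label{cor:threshold}
Let $d$, $T$, $N$ and $L$ vary arbitrarily along a sequence. Then $\Err_L\to0$ in probability if and only if
\[
\frac{w(T)^2+L}{N}\to0 .
\]
\end{corollary}

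\section{Propagation of the Expected Supremum}\label{sec:width}

We state the comparison principle in Subsection \ref{ssec:gordon}, establish deterministic estimates for one layer in Subsection \ref{ssec:layer}, and combine the two in Subsection \ref{ssec:proofwidth}.

Since $\Phi_L$ is continuous, the suprema in our theorems are increasing limits along finite subsets of a countable dense subset of $T$. We may thus take $T$ finite. The upper bounds are trivial for bounded $N$, so in this section and the next we assume that $N$ exceeds a large absolute constant.

For $z\in\R^N$ let $\nu(z):=\sigma(z)/|\sigma(z)|$, with $\nu(z):=e_1$ if $\sigma(z)=0$. Define
\[
u_0(x):=x,\qquad u_\ell(x):=\nu\big(W_\ell u_{\ell-1}(x)\big),\qquad U_\ell:=\{u_\ell(x):x\in T\}.
\]
Then $T_\ell\subset U_\ell$, and by homogeneity
\begin{equation}\label{eq:polar}
\Phi_L(x)=u_L(x)\prod_{\ell=1}^L\big\|\sigma\big(W_\ell u_{\ell-1}(x)\big)\big\| .
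\end{equation}

\subsection{Gaussian Comparison}\label{ssec:gordon}

We use Gordon's inequality in the following form; see \cite{gordon85} or \cite[Section 3.3]{lt}. Let $(X_{jv})$ and $(Y_{jv})$ be finite centered Gaussian arrays with $\E X_{jv}X_{jv'}=\E Y_{jv}Y_{jv'}$ for all $j,v,v'$, and $\E X_{jv}X_{j'v'}\ge\E Y_{jv}Y_{j'v'}$ for $j\ne j'$. Then, for all real numbers $\lambda_{jv}$,
\begin{equation}\label{eq:gordon}
\Prob\Big[\bigcup_j\bigcap_v\{X_{jv}\ge\lambda_{jv}\}\Big]\le\Prob\Big[\bigcup_j\bigcap_v\{Y_{jv}\ge\lambda_{jv}\}\Big].
\end{equation}
The next lemma restates it for nonlinear functions of $Wx$.

\begin{lemma}\label{lem:gordon}
Let $x_1,\ldots,x_m\in\Sph^{n-1}$, and let $W\in\R^{N\times n}$, $h\in\R^N$, $\tilde g\in\R^n$ and $\xi\in\R$ be independent and standard Gaussian. Suppose that the Borel functions $G_i,H_i:\R^N\times\R\to\R$ satisfy
\begin{equation}\label{eq:cone}
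G_i(z',s')\le H_i(z,s)\qquad\text{whenever }|z-z'|\le s-s' .
\end{equation}
Then $\max_iG_i(Wx_i,\xi)$ is stochastically dominated by $\max_iH_i(h,\ip{\tilde g}{x_i})$.
\end{lemma}

\begin{proof}
Take finitely many triples $(y_j,z_j,s_j)\in\Sph^{n-1}\times\R^N\times\R$. For $v\in\Sph^{N-1}$ set $X_{jv}:=\ip{v}{Wy_j}+\xi$ and $Y_{jv}:=\ip{v}{h}+\ip{\tilde g}{y_j}$. Then
\[
\E X_{jv}X_{j'v'}-\E Y_{jv}Y_{j'v'}=(1-\ip{v}{v'})(1-\ip{y_j}{y_{j'}}),
\]
which is nonnegative and vanishes for $j=j'$. Apply \eqref{eq:gordon} with $\lambda_{jv}=\ip{v}{z_j}+s_j$, letting $v$ range over finite sets that increase to a dense subset of $\Sph^{N-1}$. This gives
\begin{equation}\label{eq:cones}
\Prob\big[\exists j:\ |Wy_j-z_j|\le\xi-s_j\big]\le\Prob\big[\exists j:\ |h-z_j|\le\ip{\tilde g}{y_j}-s_j\big].
\end{equation}

Fix $t\in\R$, $\eps>0$ and compact sets $K_i\subset\{G_i>t\}$. Choose a finite $\eps$-net of each $K_i$ for the norm $|z|+|s|$. If $(Wx_i,\xi)\in K_i$, then $|Wx_i-z'|\le\xi-s'+\eps$ for some point $(z',s')$ of that net. Hence, by \eqref{eq:cones},
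\[
\Prob\big[\exists i:\ (Wx_i,\xi)\in K_i\big]\le\Prob\big[\exists i\ \exists(z',s')\in K_i:\ |h-z'|\le\ip{\tilde g}{x_i}-s'+\eps\big].
\]
By compactness we may let $\eps\downarrow0$. On the limiting event, \eqref{eq:cone} gives $\max_iH_i(h,\ip{\tilde g}{x_i})>t$. The claim follows by inner regularity of the laws of $(Wx_i,\xi)$.
\end{proof}

\subsection{One-Layer Estimates}\label{ssec:layer}

Let $g,h\in\R^N$ be independent standard Gaussian vectors. We regard the pairs $(g_i,h_i)$ as a sample in the plane. A \emph{sector} is a set of nonzero points whose argument lies in an interval, possibly a single point. All the fluctuations that we need are controlled by
\[
Z:=\max_{q\in\{g^2,gh,h^2\}}\ \sup_{S}\big|(P_N-\E)(q\one_S)\big|,\qquad
Z_\tau:=\sup_{S\subset\{|h|\le\tau|g|\}}\big|(P_N-\E)(g^2\one_S)\big|\le Z,
\]
where $S$ ranges over sectors. The following lemma is proved in Appendix \ref{app:A}.

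\begin{lemma}\label{lem:sectors}
For $t\in(0,1]$, $p\ge1$ and $\tau>0$,
\[
\Prob[Z>t]\le2e^{-cNt^2},\qquad\|Z\|_{L^p}\lesssim\sqrt{p/N}+p/N,\qquad\E Z_\tau^2\lesssim\tau/N .
\]
Moreover, let $\psi$ be a function of the argument of $(g,h)$ that has a bounded number of monotone pieces and vanishes outside $\{|h|\le\tau|g|\}$. Then $|(P_N-\E)(g^2\psi)|\lesssim Z_\tau\sup|\psi|$.
\end{lemma}

For $z\in\R^N$ and $\kappa\in\R$, define
\[
\beta(z):=\frac{\ip{g}{\nu(z)}}{\sqrt N},\qquad\rho(z):=\|\sigma(z)\|\lor\tfrac12,\qquad f_\kappa(z):=\beta(z)+\kappa\log\rho(z).
\]
The term $\beta$ probes the expected supremum after the layer, and $\log\rho$ records the change in norm. Note that $|\beta|\le\|g\|$ and that $\log\rho$ is $2\sqrt2$-Lipschitz for $\|\cdot\|$. We also set
\[
v:=\sqrt2\,g\,\one_{\{h>0\}}\in\R^N,\qquad m_0:=P_N(g^2\one_{\{h>0\}})-P_N(h_+^2).
\]
The next lemma is the key estimate. It says that $f_\kappa$ has slope close to one at $h$, and that it falls quadratically below this slope in every direction.

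\begin{lemma}\label{lem:slope}
There are absolute constants $c_1,C_1,\delta_0,\kappa_0,z_0>0$ such that the following holds whenever $Z\le z_0$ and $|\kappa|\le\kappa_0$. Let $\Delta\in\R^N$, $\delta:=\|\Delta\|>0$ and $y:=\Delta-\delta v$.
\begin{enumerate}[label=(\Alph*)]
\item If $\delta\le\delta_0$, then
\[
f_\kappa(h+\Delta)-f_\kappa(h)\le\big[1+m_0+C_1(\kappa^2+Z^2+Z_{2\delta})\big]\delta-c_1\delta^2-c_1\frac{\|y\|^2}{\delta}.
\]
\item For all $\delta$,
\[
f_\kappa(h+\Delta)-f_\kappa(h)\le\big[1+C_1(\kappa^2+Z)\big]\delta-c_1\delta(\delta\land1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (A). Write $G:=\sqrt2g$, $\mu:=21\delta/20$ and $I:=P_N[g(\sigma(h+\Delta)-\sigma(h))]$. Expanding $\|y\|^2$ gives $P_N(v\Delta)=\frac\delta2(1+\|v\|^2)-\frac{\|y\|^2}{2\delta}$. Therefore
\[
I=\frac\delta2(1+\|v\|^2)-\frac{\|y\|^2}{42\delta}+P_NJ,\qquad J:=G\big[(h+\Delta)_+-h_+\big]-v\Delta-\frac{y^2}{2\mu}.
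\]
We bound each coordinate of $J$ by maximizing over the corresponding coordinate of $y$.

\emph{Case 1:} If $h\le0$, then $J=G(h+y)_+-y^2/(2\mu)$. This is at most $(Gh+\mu G^2/2)_+$ if $G>0$, and at most $0$ otherwise.

\emph{Case 2:} If $h>0$, then $J=G(h+\delta G+y)_--y^2/(2\mu)$. For $G\ge0$ this is at most $(-Gh-\delta G^2+\mu G^2/2)_+=0$. For $G<0$ let $t:=(\delta|G|-h)_+$, so that $|G|\ge t/\mu$. Then $-J\ge(t/\mu)(t-y)+y^2/(2\mu)\ge t^2/(2\mu)$.

Together, the two cases give
\[
J\le r:=\big(Gh+\tfrac{\mu}{2}G^2\big)_+\one_{\{h\le0<G\}}-\frac{(\delta|G|-h)_+^2}{2\mu}\one_{\{G<0<h\}} .
\]
Let $\varphi$ be the standard Gaussian density. Integrating in $h$,
\[
\E r\le\frac{\mu^2}{8}\varphi(0)\,\E G_+^3-\frac{\delta^3}{6\mu}\E\big[G_+^3\varphi(\delta G)\big].
\]
Since $1.05^2/8<1/(6\cdot1.05)$, we have $\E r\le-c\delta^2$ if $\delta_0$ is small. Further, $r=\delta g^2\psi$, where $\psi$ is bounded and satisfies the hypotheses of Lemma \ref{lem:sectors} with $\tau=2\delta$. Thus
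\begin{equation}\label{eq:I}
I\le\frac\delta2(1+\|v\|^2)-c\delta^2+C\delta Z_{2\delta}-\frac{\|y\|^2}{42\delta}.
\end{equation}

Next we account for the normalization. Let $\rho_0:=\|\sigma(h)\|$ and $\rho_1:=\|\sigma(h+\Delta)\|$. Both lie in $[3/4,5/4]$ if $z_0$ and $\delta_0$ are small. The derivative $4t_+$ of $\sigma(t)^2$ is $4$-Lipschitz, and $|P_N(h_+v)|\lesssim Z$. Hence
\begin{equation}\label{eq:rho}
|\rho_1^2-\rho_0^2|\le4|P_N(h_+\Delta)|+2\delta^2\lesssim Z\delta+\|y\|+\delta^2 .
\end{equation}
We have
\[
f_\kappa(h+\Delta)-f_\kappa(h)=\frac{I}{\rho_0}+P_N[g\sigma(h+\Delta)]\Big(\frac1{\rho_1}-\frac1{\rho_0}\Big)+\kappa\log\frac{\rho_1}{\rho_0},
\]
and $|P_N[g\sigma(h+\Delta)]|\lesssim Z+\delta$. By \eqref{eq:rho} and Young's inequality, the last two terms sum to at most
\[
C(Z+\delta+|\kappa|)(Z\delta+\|y\|+\delta^2)\le\frac{\|y\|^2}{100\delta}+C(Z^2+\kappa^2)\delta+C(Z+\delta+|\kappa|)\delta^2 .
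\]
Finally, $(1+\|v\|^2)/(2\rho_0)=1+m_0+O(Z^2)$. Combining these estimates with \eqref{eq:I} proves (A) for small $\delta_0,\kappa_0,z_0$.

We now prove (B), keeping $\delta_0$ fixed and decreasing $\kappa_0,z_0,c_1$ if needed. For $\delta\le\delta_0$, (B) follows from (A) because $|m_0|\le2Z$. Let $\delta>\delta_0$, $z:=h+\Delta$ and $\beta:=\beta(z)$. Since $|\beta(h)|\lesssim Z$ and $\log\rho$ is Lipschitz, it suffices to show that $\beta\le(1-c)\delta$ for some $c>0$ depending only on $\delta_0$. We may assume that $\beta>\delta/2$. Then $\sigma(z)\ne0$, since otherwise $\beta=g_1/\sqrt N\le\sqrt Z\le\delta_0/2$.

Let $S:=\{i:z_i>0\}$, $\hat z:=z_+/\|z_+\|$ and $p:=P_N(h\hat z)$. Then $\beta=P_N(g\hat z)$ and
\begin{equation}\label{eq:dist}
\delta^2\ge\|(z-h)\one_S\|^2+\|h_+\one_{S^c}\|^2\ge\|h_+\|^2+\|h_-\one_S\|^2-p_+^2 .
\end{equation}
Write $(p_+,\beta)=R(\cos\alpha,\sin\alpha)$ with $\alpha\in(0,\pi/2]$, and set $h^\alpha:=h\cos\alpha+g\sin\alpha$. Then $R=P_N(h^\alpha\hat z)$, so
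\[
p_+^2+\beta^2=R^2\le\|h^\alpha_+\|^2-\|h^\alpha_+\one_{S^c}\|^2 .
\]
In particular $\beta\le R\le1$ and $\alpha\ge\beta\ge\delta_0/2$. Substituting into \eqref{eq:dist},
\[
\delta^2\ge\beta^2+\|h_+\|^2-\|h^\alpha_+\|^2+P_N(h_-\land h_+^\alpha)^2\ge\beta^2+\E(h_-\land h_+^\alpha)^2-CZ .
\]
The last step uses that each function involved is a quadratic form on each of at most two sectors and vanishes elsewhere. The expectation is positive and continuous in $\alpha\in[\delta_0/2,\pi/2]$. For small $z_0$ we conclude that $\delta^2\ge\beta^2+c\ge(1+c)\beta^2$.
\end{proof}

\begin{corollary}\label{cor:envelope}
After decreasing $\kappa_0$ and $z_0$, there is an absolute constant $\eps_0>0$ such that, for all $g,h,\Delta\in\R^N$, $|\kappa|\le\kappa_0$ and $\Gamma\ge1-\eps_0$,
\[
f_\kappa(h+\Delta)\le f_\kappa(h)+\Gamma\|\Delta\|+C(1-\Gamma+C_1\kappa^2)_+^2+D,
\]
where $D=D(g,h):=CZ^2\one_{\{Z\le z_0\}}+2\|g\|\one_{\{Z>z_0\}}$. Furthermore, $\|D\|_{L^4}\lesssim1/N$ and $\E e^{4\sqrt ND}\lesssim1$.
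\end{corollary}

\begin{proof}
If $Z\le z_0$, use Lemma \ref{lem:slope} (B) and the bound $t\delta-c_1\delta(\delta\land1)\le t^2/(4c_1)$, valid for $0\le t\le c_1$. If $Z>z_0$, use $|\beta|\le\|g\|$ and $2\sqrt2\kappa_0\le\Gamma$. The moment bounds follow from Lemma \ref{lem:sectors}, the Cauchy--Schwarz inequality, and $\E e^{16|g|}\le e^{C\sqrt N}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:width}}\label{ssec:proofwidth}

For a finite subset $U$ of a unit sphere, consider the Wills functional \cite{vitale}
\[
M(U;\gamma):=\E\exp\Big(\gamma\max_{x\in U}\ip{g}{x}-\frac{\gamma^2}2\Big),\qquad\gamma>0 .
\]
By Jensen's inequality and Gaussian concentration,
\begin{equation}\label{eq:wills}
e^{\gamma w(U)-\gamma^2/2}\le M(U;\gamma)\le e^{\gamma w(U)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:width}]
We prove \eqref{eq:width} with the larger set $U_L$ in place of $T_L$. Let $0<\gamma\le1$ and $1-\eps_0\le\Gamma\le1$. Condition on $U_{\ell-1}$ and on an independent standard Gaussian vector $g\in\R^N$. By Corollary \ref{cor:envelope} with $\kappa=0$, the functions
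\[
G(z,s):=\ip{g}{\nu(z)}+\Gamma s,\qquad H(z,s):=G(z,s)+\sqrt N\big[C(1-\Gamma)^2+D(g,z)\big]
\]
satisfy \eqref{eq:cone}. Apply Lemma \ref{lem:gordon} to the points of $U_{\ell-1}$, take exponential moments of order $\gamma$, and average over $g$. Since $\E e^{\gamma\Gamma\xi}=e^{\gamma^2\Gamma^2/2}$, we obtain
\[
\E[M(U_\ell;\gamma)\mid U_{\ell-1}]\le M(U_{\ell-1};\gamma\Gamma)\,e^{C\gamma\sqrt N(1-\Gamma)^2}\,\E\big[\Lambda e^{\gamma\sqrt ND}\big],
\]
where $\Lambda:=e^{\gamma\ip{g}{\nu(h)}-\gamma^2/2}$ satisfies $\E\Lambda=1$ and $\|\Lambda\|_{L^2}\le2$. For $t\ge0$ we have $e^{\gamma t}-1\le\gamma te^t$. H\"older's inequality and Corollary \ref{cor:envelope} therefore give $\E[\Lambda e^{\gamma\sqrt ND}]\le1+C\gamma/\sqrt N$.

Now let $\gamma_j\le\cdots\le\gamma_L=1$ be positive numbers with $\gamma_{\ell-1}/\gamma_\ell\ge1-\eps_0$. Iterating the last bound and using \eqref{eq:wills},
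\begin{equation}\label{eq:iterate}
\E e^{w(U_L)}\lesssim\E\big[e^{\gamma_jw(U_j)}\big]\exp\bigg(C\sum_{\ell=j+1}^L\gamma_\ell\Big[\sqrt N\Big(1-\frac{\gamma_{\ell-1}}{\gamma_\ell}\Big)^2+\frac1{\sqrt N}\Big]\bigg).
\end{equation}
Let $q:=1-N^{-1/2}$. With $j=0$ and $\gamma_\ell=q^{L-\ell}$, the sum in \eqref{eq:iterate} is at most $2$. Hence $\E e^{w(U_L)}\lesssim e^{w(T)}$.

For the second bound, let $j:=\lceil4/\eps_0\rceil$. Since $w(U_\ell)\le\sqrt N$ for $\ell\ge1$, we may assume that $L>j$. Take $\gamma_\ell=(\ell/L)^2q^{L-\ell}$. Then $1-\gamma_{\ell-1}/\gamma_\ell\le2/\ell+N^{-1/2}\le\eps_0$ for $\ell>j$, and the sum in \eqref{eq:iterate} is at most $C(1+\sqrt N/L)$. Finally, $\gamma_jw(U_j)\le j^2\sqrt N/L^2$.
\end{proof}

\section{Uniform Approximation of the Covariance Function}\label{sec:upper}

Following \eqref{eq:polar}, we treat angles in Subsection \ref{ssec:angles} and norms in Subsection \ref{ssec:norms}. Subsection \ref{ssec:proofupper} completes the proof of Theorem \ref{thm:upper}. We use Theorem \ref{thm:width} for the sets $U_\ell$, as proved above, and write $\omega:=(1+w(T))/\sqrt N$.

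\subsection{Angles}\label{ssec:angles}

At infinite width, one layer maps unit vectors at distance $t\in[0,2]$ to unit vectors at distance $\phi(t):=\big(2-2\mathsf K(1-t^2/2)\big)^{1/2}$. The following lemma is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:chord}
For $t\in(0,2)$, we have $\phi(t)^2\ge t^2(1-t/3)$ and $0\le\phi'(t)\le1-t/(2\pi)$. Consequently, $\phi^{\circ\ell}\le4\pi/\ell$ on $[0,2]$.
\end{lemma}

For a single layer we use the quadratic empirical process bound in \cite[Theorem 5.5]{dirksen}; see also \cite[Theorem 1.13]{mendelson}. Let $\mathcal F$ be a class of functions with $\sup_{f\in\mathcal F}\|f\|_{\psi_2}\le r$, and let $\gamma_2:=\gamma_2(\mathcal F,\psi_2)$ be Talagrand's functional. Then, for $u\ge1$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:dirksen}
\sup_{f\in\mathcal F}|(P_N-\E)f^2|\lesssim\frac{\gamma_2^2}N+\frac{r\gamma_2}{\sqrt N}+r^2\Big(\sqrt{\frac uN}+\frac uN\Big).
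\end{equation}
We combine this bound with the majorizing measure theorem \cite{talagrand}, as is done for the sample covariance function of a Gaussian field in \cite[Proposition 3.1]{acsw}, and add a localization in $|x-x'|$.

\begin{lemma}\label{lem:onelayer}
Let $U\subset\Sph^{n-1}$ be finite and let $W\in\R^{N\times n}$ be standard Gaussian. For $t\ge1$, with probability at least $1-Ce^{-t}$, all $x,x'\in U$ satisfy
\[
\big|\|\sigma(Wx)\|-1\big|+\big||\nu(Wx)-\nu(Wx')|-\phi(|x-x'|)\big|\lesssim\frac{w(U)+t}{\sqrt N}=:b .
\]
\end{lemma}

\begin{proof}
Let $\sigma_x:=\sigma(\ip{\cdot}{x})$ and $\mathcal F_r:=\{\sigma_x-\sigma_{x'}:x,x'\in U,\ |x-x'|\le r\}$. Under the standard Gaussian measure, $\|\sigma_x-\sigma_{x'}\|_{\psi_2}\lesssim|x-x'|$. Thus $\mathcal F_r$ has $\psi_2$-radius at most $Cr$, and $\gamma_2(\mathcal F_r,\psi_2)\lesssim\gamma_2(U,|\cdot|)\lesssim w(U)$. Apply \eqref{eq:dirksen} with $r=2^{1-j}$ and $u=t+j$, and take a union bound over $j\ge0$. With probability at least $1-Ce^{-t}$, all pairs satisfy
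\[
\big|\|\sigma(Wx)-\sigma(Wx')\|^2-\phi(|x-x'|)^2\big|\lesssim b^2+|x-x'|\,b\lesssim b^2+\phi(|x-x'|)\,b,
\]
where the last step uses Lemma \ref{lem:chord}. It follows that $\big|\|\sigma(Wx)-\sigma(Wx')\|-\phi(|x-x'|)\big|\lesssim b$. Applying \eqref{eq:dirksen} to $\{\sigma_x:x\in U\}$ gives $\big|\|\sigma(Wx)\|-1\big|\lesssim b$ in the same way. To finish, note that $|N^{-1/2}\sigma(z)-\nu(z)|=\big|\|\sigma(z)\|-1\big|$ for every $z$.
\end{proof}

\begin{proposition}\label{prop:angles}
For every $L\ge1$,
\[
\E\max_{x,x'\in T}\big|\ip{u_L(x)}{u_L(x')}-k_L(x,x')\big|\lesssim\omega .
\]
\end{proposition}

\begin{proof}
We may assume that $\omega\le1$. For a pair $x,x'\in T$, let $t_\ell:=|u_\ell(x)-u_\ell(x')|$ and $t^*_\ell:=\phi^{\circ\ell}(|x-x'|)$. Let $\eps_\ell$ and $B_\ell$ be the maxima over all pairs of $|t_\ell-t_\ell^*|$ and $|t_\ell-\phi(t_{\ell-1})|$, respectively. Lemma \ref{lem:onelayer} and Theorem \ref{thm:width} give $\|B_\ell\|_{L^2}\lesssim\omega$.

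By Lemma \ref{lem:chord}, $|\phi(s)-\phi(t)|\le|s-t|-|s-t|^2/(4\pi)$, and the right-hand side is increasing in $|s-t|\le2$. Hence
\[
\eps_\ell\le\eps_{\ell-1}-\frac{\eps_{\ell-1}^2}{4\pi}+B_\ell,\qquad\eps_0=0 .
\]
In particular, $\E\eps_L\lesssim L\omega$. Squaring and using Jensen's inequality, we find that $y_\ell:=\E\eps_\ell^2$ satisfies
\[
y_\ell\le y_{\ell-1}-\frac{y_{\ell-1}^{3/2}}{4\pi}+C\omega\sqrt{y_{\ell-1}}+C\omega^2 .
\]
For a large constant $K$, this gives $y_\ell\le y_{\ell-1}$ if $y_{\ell-1}\ge K\omega$, and $y_\ell\lesssim\omega$ otherwise. Thus $y_L\lesssim\omega$. Finally,
\[
\big|\ip{u_L(x)}{u_L(x')}-k_L(x,x')\big|=\tfrac12\big|t_L^2-(t_L^*)^2\big|\le\tfrac12\eps_L^2+\frac{4\pi}L\eps_L,
\]
and we take expectations.
\end{proof}

\subsection{Norms}\label{ssec:norms}

We study the truncated logarithmic norms
\[
a_\ell(x):=\sum_{j=1}^\ell\log\rho\big(W_ju_{j-1}(x)\big).
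\]
To pass a bound through one layer, we need to carry the expected supremum along with them. Given a finite family of unit vectors $x_i$, real numbers $\alpha_i$, and $\gamma>0$, define
\begin{align*}
\Psi(\gamma)&:=\E\max_i\Big[\alpha_i+\frac{\gamma\ip{\tilde g}{x_i}}{\sqrt N}\Big],\\
\Psi^\pm(\gamma)&:=\E\max_i\Big[\alpha_i\pm\log\rho(Wx_i)+\frac{\gamma\ip{g}{\nu(Wx_i)}}{\sqrt N}\Big]=\E\max_i\big[\alpha_i+\gamma f_{\pm1/\gamma}(Wx_i)\big],
\end{align*}
where $W,g,\tilde g$ are independent and standard Gaussian. We give two bounds on $\Psi^\pm$ in terms of $\Psi$. Both use that
\begin{equation}\label{eq:mean}
\E\beta(h)=0,\qquad|\E\log\rho(h)|+\E\log^2\rho(h)\lesssim1/N .
\end{equation}
The second estimate holds because $A:=\|\sigma(h)\|^2$ has mean $1$ and variance $5/N$, while $|2\log\rho(h)-(A-1)|\lesssim(A-1)^2$ and $|\log\rho(h)|\lesssim|A-1|$.

\begin{lemma}\label{lem:fixed}
For $\gamma\ge1/\kappa_0$ and $\Gamma\ge1-\eps_0$,
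\[
\Psi^\pm(\gamma)\le\Psi(\gamma\Gamma)+C\gamma\big(1-\Gamma+C_1\gamma^{-2}\big)_+^2+\frac{C\gamma}N .
\]
\end{lemma}

\begin{proof}
Let $\kappa:=\pm1/\gamma$ and condition on $g$. By Corollary \ref{cor:envelope}, Lemma \ref{lem:gordon} applies to
\[
G_i(z,s):=\alpha_i+\gamma\Big[f_\kappa(z)+\frac{\Gamma s}{\sqrt N}\Big],\qquad H_i(z,s):=G_i(z,s)+\gamma\big[C(1-\Gamma+C_1\kappa^2)_+^2+D(g,z)\big].
\]
Take expectations and use \eqref{eq:mean} and $\E D\lesssim1/N$.
\end{proof}

The error $\gamma/N$ arises because the slope $1+m_0$ in Lemma \ref{lem:slope} fluctuates by $N^{-1/2}$, whereas $\Gamma$ is fixed. This error is harmless over $\sqrt N$ layers, but not over $N$ layers. We reduce it by letting $\Gamma$ follow a smoothed version of the slope.

\begin{lemma}\label{lem:adaptive}
There is a random variable $\Gamma\in[\frac12,\frac32]$, whose law depends only on $N$, such that $|\E\Gamma-1|+\E(\Gamma-1)^2\lesssim1/N$ and, for all $\gamma\ge1/\kappa_0$,
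\[
\Psi^\pm(\gamma)\le\E\Psi(\gamma\Gamma)+\frac C{\gamma^3}+\frac{C\gamma}{N^{4/3}}\big(1+w(\{x_i\})\big)^4 .
\]
\end{lemma}

\begin{proof}
Let $\kappa:=\pm1/\gamma$, $\eta:=N^{-1/3}$ and $\tau:=c_*\eta$, with $c_*>0$ a small constant fixed below. Write $[t]$ for the point of $[-\tau,\tau]$ closest to $t$. With $\chi(t):=0\lor\frac{1+t}2\land1$, define
\[
m(z):=P_N\Big[g^2\chi\Big(\frac z{\eta|g|}\Big)\Big]-P_N(z_+^2),\qquad\bar m(z):=[m(z)].
\]
Coordinates with $g_i=0$ contribute zero to the first average. By symmetry $\E m(h)=0$, and Lemma \ref{lem:sectors} gives $|m(h)-m_0|\lesssim Z_\eta$. In particular $|m(h)|\lesssim Z$. Hence $\Gamma:=1+\bar m(h)$ has the stated moments.

For $b\in\R$ and $\Delta\in\R^N$, with $\delta=\|\Delta\|$, set
\[
\mathcal D:=f_\kappa(h+\Delta)-f_\kappa(h)-\delta+\bar m(h+\Delta)[b-\delta]-\bar m(h)\,b .
\]
We claim that, for a small constant $z_1>0$,
\begin{equation}\label{eq:claim}
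\mathcal D\le\mathcal D^*(h,b):=C\Big(\kappa^4+Z^4+Z_{3\eta}^2+\frac{b^4}{\eta^2}\Big)+(2\|g\|+1+|b|)\one_{\{Z>z_1\tau\}} .
\end{equation}
If $Z>z_1\tau$, this follows from $|\beta|\le\|g\|$ and the Lipschitz bound on $\log\rho$. Suppose that $Z\le z_1\tau$, so that $\bar m(h)=m(h)$. Fix $K\ge1$ with $C_1/K+2/K^2\le c_1/2$. There are three cases.

\emph{Case 1:} $|b|>\tau/2$. Lemma \ref{lem:slope} (B) gives $\mathcal D\lesssim(\kappa^2+Z)^2+\tau^2+\tau|b|\lesssim\kappa^4+b^4/\tau^2$.

\emph{Case 2:} $|b|\le\tau/2$ and $\delta>K\tau$. By the choice of $K$, we have $C_1Z\delta+2\tau^2\le\frac{c_1}2\delta(\delta\land1)$. Lemma \ref{lem:slope} (B) gives $\mathcal D\le C_1\kappa^2\delta-\frac{c_1}2\delta(\delta\land1)\lesssim\kappa^4$.

\emph{Case 3:} $|b|\le\tau/2$ and $\delta\le K\tau$. If $\delta=0$ then $\mathcal D=0$, so let $\delta>0$. We take $c_*$ small enough that $a:=\sqrt2\delta/\eta\le1$. Let $\theta:=[b-\delta]$ and $y:=\Delta-\delta v$. We have $0\le\theta-b+\delta\le\delta$, and $\theta-b+\delta=0$ when $\delta\le\tau/2$. Hence $m(h)(\theta-b)\le-m(h)\delta+Cz_1\delta^2$. By Lemma \ref{lem:slope} (A),
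\begin{equation}\label{eq:case3}
\mathcal D\le C(\kappa^2+Z^2+Z_{3\eta})\delta-(c_1-Cz_1)\delta^2-c_1\frac{\|y\|^2}\delta+|\theta|\,|m(h+\Delta)-m(h)| .
\end{equation}

To bound the increment of $m$, write $q(z):=g^2\chi(z/(\eta|g|))$ and $t:=h/(\eta|g|)$. We first move from $h$ to $h+\delta v$:
\[
q(h+\delta v)-q(h)=g^2\one_{\{t>0\}}\big(\chi(t+a\operatorname{sign}g)-\chi(t)\big).
\]
The factor multiplying $g^2$ is bounded by $a$ and vanishes unless $0<t\le2$. Its average over the sign of $g$ vanishes unless $|t-1|\le a$. The expectation of the display is therefore $O(a^2\eta)$, and Lemma \ref{lem:sectors} gives
\[
\big|P_N[q(h+\delta v)-q(h)]\big|\lesssim\frac{\delta^2}\eta+\frac{\delta Z_{3\eta}}\eta .
\]
We then move from $h+\delta v$ to $h+\Delta$. On coordinates with $|t|\le3$, the function $q$ changes by at most $|g||y|/(2\eta)$. On the other coordinates $|h+\delta v|>2\eta|g|$, so $q$ changes only if $|y|>\eta|g|$, and then by at most $g^2\le y^2/\eta^2$. Since $P_N(g^2\one_{\{|t|\le3\}})\lesssim\eta+Z\lesssim\eta$, the Cauchy--Schwarz inequality and \eqref{eq:rho} yield
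\[
|m(h+\Delta)-m(h)|\lesssim\frac{\delta^2}\eta+\frac{\delta Z_{3\eta}}\eta+\frac{\|y\|}{\sqrt\eta}+\frac{\|y\|^2}{\eta^2}+Z\delta .
\]
Multiply by $|\theta|\le\tau\land(|b|+\delta)$. Young's inequality and $\delta\le Kc_*\eta$ give
\[
|\theta|\,|m(h+\Delta)-m(h)|\le C\Big(Z^2+Z_{3\eta}+\frac{b^2}\eta\Big)\delta+CKc_*\delta^2+\Big(\frac{c_1}2+CKc_*^2\Big)\frac{\|y\|^2}\delta .
\]
The constants here do not depend on $c_*$ or $z_1$. For small $c_*$ and $z_1$, \eqref{eq:case3} becomes
\[
\mathcal D\le C\Big(\kappa^2+Z^2+Z_{3\eta}+\frac{b^2}\eta\Big)\delta-\frac{c_1}2\delta^2 .
\]
Maximizing over $\delta$ proves \eqref{eq:claim}.

Now condition on $g$, write $b=s/\sqrt N$, and define
\[
G_i(z,s):=\alpha_i+\gamma\big(f_\kappa(z)+b+\bar m(z)[b]\big),\qquad
H_i(z,s):=\alpha_i+\gamma\big(f_\kappa(z)+(1+\bar m(z))b+\mathcal D^*(z,b)\big).
\]
The function $G_i$ is increasing in $s$, so \eqref{eq:claim} implies \eqref{eq:cone}. By Jensen's inequality and the symmetry of $\xi$, $\Psi^\pm(\gamma)\le\E\max_iG_i(Wx_i,\xi)$. Lemma \ref{lem:gordon} and \eqref{eq:mean} then give
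\[
\Psi^\pm(\gamma)\le\E\Psi(\gamma\Gamma)+\frac CN+\gamma\,\E\max_i\mathcal D^*\big(h,\ip{\tilde g}{x_i}/\sqrt N\big).
\]
Gaussian concentration gives $\E\max_i\ip{\tilde g}{x_i}^4\lesssim(1+w(\{x_i\}))^4$. By Lemma \ref{lem:sectors}, $\E Z^4+\E Z_{3\eta}^2\lesssim N^{-4/3}$ and $\Prob[Z>z_1\tau]\le2e^{-cN^{1/3}}$. Since $N^2\eta^2=N^{4/3}$ and $1/N\le\gamma^{-3}+\gamma N^{-4/3}$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:norms}
If $L\le N$ and $\omega\le1$, then
\[
\E\max_{x\in T}|a_L(x)|\lesssim\sqrt{L/N}+\big(\sqrt L\,\omega\land\sqrt\omega\big).
\]
\end{proposition}

\begin{proof}
For any fixed $x_0\in T$, we have $\max|a_L|\le\max a_L+\max(-a_L)+|a_L(x_0)|$. The variable $a_L(x_0)$ is a sum of $L$ independent copies of $\log\rho(h)$, so $\E|a_L(x_0)|\lesssim\sqrt{L/N}$ by \eqref{eq:mean}. It remains to bound $\E\max(\pm a_L)$. Fix a sign, let $j:=L\land\lceil\sqrt N\rceil$, and split $a_L=a_j+(a_L-a_j)$.

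\emph{The first $j$ layers.} Define
\[
\Psi_\ell(\gamma):=\E\max_{x\in T}\Big[\pm a_\ell(x)+\frac{\gamma\ip{g}{u_\ell(x)}}{\sqrt N}\Big],
\]
where $g$ is an independent standard Gaussian vector of the appropriate dimension. Then $\Psi_0(\gamma)\le\gamma\omega$, and $\E\max(\pm a_j)\le\Psi_j(\gamma)$ by Jensen's inequality. Apply Lemma \ref{lem:fixed} to each layer, conditionally on the earlier ones. For any $\gamma_0,\ldots,\gamma_j\ge1/\kappa_0$ with $\gamma_{\ell-1}/\gamma_\ell\ge1-\eps_0$, we obtain
\begin{equation}\label{eq:early}
\E\max(\pm a_j)\le\gamma_0\omega+C\sum_{\ell=1}^j\gamma_\ell\Big[\Big(1-\frac{\gamma_{\ell-1}}{\gamma_\ell}+\frac{C_1}{\gamma_\ell^2}\Big)_+^2+\frac1N\Big].
\end{equation}
We make two choices, with $K$ a large absolute constant.

First take $\gamma_\ell^2=K(j+1-\ell)$. Then $\gamma_{\ell-1}/\gamma_\ell\ge1+K/(3\gamma_\ell^2)$, so the positive parts in \eqref{eq:early} vanish. The right-hand side is at most $C(\sqrt j\,\omega+j^{3/2}/N)\lesssim\sqrt L\,\omega+\sqrt{L/N}$.

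Next take $\gamma_\ell^2=\ell+K/\omega$. Then $1-\gamma_{\ell-1}/\gamma_\ell\le\gamma_\ell^{-2}$, and the right-hand side of \eqref{eq:early} is at most a constant times
\[
\sqrt\omega+\sum_{\ell\ge1}\Big(\ell+\frac1\omega\Big)^{-3/2}+\frac jN\Big(\sqrt j+\frac1{\sqrt\omega}\Big)\lesssim\sqrt\omega+\sqrt{L/N}.
\]
Here we used $j/N\lesssim N^{-1/2}\le\omega$.

\emph{The remaining layers.} Suppose that $L>j$, so that $j\ge\sqrt N$. For $\ell\ge j$, define $\overline\Psi_\ell$ in the same way as $\Psi_\ell$, with $a_\ell-a_j$ in place of $a_\ell$. This function is convex in $\gamma\ge0$ and minimized at $0$, hence nondecreasing. By Theorem \ref{thm:width}, $\E(1+w(U_\ell))^4\lesssim1$ for $\ell\ge j$. Therefore $\overline\Psi_j(\gamma)\lesssim\gamma/\sqrt N$, and Lemma \ref{lem:adaptive} gives
\begin{equation}\label{eq:late}
\overline\Psi_\ell(\gamma)\le\E\overline\Psi_{\ell-1}(\gamma\Gamma)+C\big(\gamma^{-3}+\gamma N^{-4/3}\big),\qquad\gamma\ge1/\kappa_0,\quad\ell>j .
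\end{equation}
Let
\[
\gamma_*:=\sqrt L\land N^{1/3},\qquad p(\gamma):=\frac\gamma{\gamma_*}+\frac13\Big(\frac{\gamma_*}\gamma\Big)^3 .
\]
Then $\gamma_*\ge N^{1/4}\ge1/\kappa_0$, and $p$ is decreasing on $(0,\gamma_*]$. The moments of $\Gamma$ give $\E p(\gamma\Gamma)\le(1+C/N)p(\gamma)$, and the last term in \eqref{eq:late} is at most $C\gamma_*^{-3}p(\gamma)$. It follows by induction that $\overline\Psi_\ell\le A_\ell\,p$ on $(0,\infty)$, where
\[
A_j:=\frac{C\gamma_*}{\sqrt N},\qquad A_\ell:=\Big(1+\frac CN\Big)A_{\ell-1}+\frac C{\gamma_*^3}.
\]
Indeed, \eqref{eq:late} gives the induction step for $\gamma\ge1/\kappa_0$. It extends to smaller $\gamma$ because $\overline\Psi_\ell$ is nondecreasing and $p$ is decreasing there. As $\sqrt N\le L\le N$, we conclude that
\[
\E\max\big(\pm(a_L-a_j)\big)\le\overline\Psi_L(\gamma_*)\lesssim\frac{\gamma_*}{\sqrt N}+\frac L{\gamma_*^3}\lesssim\sqrt{\frac LN}+\frac1{\sqrt L}+\frac LN\lesssim\sqrt{\frac LN}.\qedhere
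\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{ssec:proofupper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The bound \eqref{eq:cosine} follows from \eqref{eq:polar} and Proposition \ref{prop:angles}. For \eqref{eq:upper} we may assume that $L\le N$ and $w(T)\le c_2\sqrt N$ for a small constant $c_2$, since otherwise the right-hand side is bounded below by a constant.

Let $\Omega$ be the event that $\|\sigma(W_\ell u_{\ell-1}(x))\|\ge1/2$ for all $x\in T$ and $\ell\le L$. By Theorem \ref{thm:width}, $\Prob[w(U_{\ell-1})>2c_2\sqrt N]\lesssim e^{-c_2\sqrt N}$. Applying Lemma \ref{lem:onelayer} with $t=c_2\sqrt N$ to each layer gives $\Prob[\Omega^c]\lesssim Ne^{-c_2\sqrt N}\lesssim N^{-1/2}$.

On $\Omega$, \eqref{eq:polar} reads $\Phi_L(x)=e^{a_L(x)}u_L(x)$. Hence
\[
\Err_L\land1\lesssim\one_{\Omega^c}+\max_{x\in T}|a_L(x)|+\max_{x,x'\in T}\big|\ip{u_L(x)}{u_L(x')}-k_L(x,x')\big| .
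\]
Propositions \ref{prop:angles} and \ref{prop:norms} give $\E[\Err_L\land1]\lesssim\sqrt{L/N}+(\sqrt L\,\omega\land\sqrt\omega)$. If $w(T)\le1$, then $\sqrt L\,\omega\lesssim\sqrt{L/N}$. If $w(T)>1$, then $\omega\asymp w(T)/\sqrt N$. In both cases \eqref{eq:upper} follows.
\end{proof}

\section{Lower Bounds and the Sharp Threshold}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first prove (A), treating depth and complexity separately. Fix $x\in T$. By \eqref{eq:polar}, $R_\ell:=|\Phi_\ell(x)|^2$ is a product of $\ell$ independent copies of $A=\|\sigma(h)\|^2$, and is thus a martingale with mean one. Since $k_L(x,x)=1$,
\[
\E[\Err_L\land1]\ge\E(1-R_L)_+=\tfrac12\E|R_L-1|,
\]
and the right-hand side is nondecreasing in $L$. For $L\le N$ we have $\E(R_L-1)^2=(1+5/N)^L-1\asymp L/N$. Moreover, $\E A^4\le1+C/N$ and $\E(A-1)^4\lesssim N^{-2}$, so Burkholder's inequality gives $\E(R_L-1)^4\lesssim(L/N)^2$. By H\"older's inequality, $\E|R_L-1|\gtrsim\sqrt{L/N}$. Thus, for all $L$,
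\begin{equation}\label{eq:lowdepth}
\E[\Err_L\land1]\gtrsim\sqrt{L/N}\land1 .
\end{equation}

We may now assume that $N\ge2$, $L\le N$, and $T$ is finite. Writing $z=W_1x$, we have $|\Phi_1(x)|^2=P_N(z^2)+P_N(z|z|)$. Since $W_1$ and $-W_1$ have the same law,
\[
\E\max_{x\in T}\big||\Phi_1(x)|^2-1\big|\ge\E\max_{x\in T}\big|P_N(z|z|)\big| .
\]
Let $\bar g$ be $N^{-1/2}$ times the sum of the rows of $W_1$, which is a standard Gaussian vector. Given $\bar g$, each $z_i$ is Gaussian with mean $\ip{\bar g}{x}/\sqrt N$ and variance $s^2=1-1/N$. The odd function $t\mapsto\E[(t+s\xi)|t+s\xi|]$ has derivative $2\E|t+s\xi|\ge1$. By the conditional Jensen inequality, the last display is at least $w(T)/\sqrt N$.

Let $Y:=\max_{x\in T}\big||\Phi_1(x)|-1\big|$. This is a $\sqrt{2/N}$-Lipschitz function of $W_1$, so $\operatorname{Var}Y\le2/N$. We have just shown that $w(T)/\sqrt N\le2\E Y+\E Y^2$. Hence
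\[
\E[Y\land1]\ge\frac13\Big(\frac{w(T)}{\sqrt N}\land1\Big)-\frac C{\sqrt N}.
\]
Let $x_*$ be a $W_1$-measurable maximizer in the definition of $Y$. By \eqref{eq:polar}, $|\Phi_L(x_*)|=|\Phi_1(x_*)|\,\Pi$, where $\Pi^2$ has the law of $R_{L-1}$. In particular, $\E|\Pi-1|\lesssim\sqrt{L/N}$. If $|\Pi-1|\le1/2$, then $Y\le2\big||\Phi_L(x_*)|-1\big|+2|\Pi-1|\le2\Err_L+2|\Pi-1|$. In all cases, then, $Y\land1\le2(\Err_L\land1)+2|\Pi-1|$. This gives
\[
\E[\Err_L\land1]\ge\frac16\Big(\frac{w(T)}{\sqrt N}\land1\Big)-C\sqrt{\frac LN},
\]
which together with \eqref{eq:lowdepth} proves (A).

We next prove (B). Let $M:=\lceil e^{w^2L^2}\rceil$, let $e_0,\ldots,e_M$ be an orthonormal basis of $\R^{M+1}$, and take
\[
T:=\big\{\sqrt{1-L^{-2}}\,e_0+L^{-1}e_i:\ 1\le i\le M\big\}.
\]
Then $w(T)\asymp L^{-1}\sqrt{\log M}\asymp w$. Distinct points of $T$ are at distance $\sqrt2/L$. Lemma \ref{lem:chord} gives $t(1-t/3)\le\phi(t)\le t$, so that $\phi^{\circ\ell}(\sqrt2/L)\gtrsim1/L$ for $0\le\ell\le L$.

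Define $Y_\ell(x):=\sqrt N\big(\|\sigma(W_\ell u_{\ell-1}(x))\|^2-1\big)$, and let $N\to\infty$ with $T$ and $L$ fixed. By Proposition \ref{prop:angles}, the Gram matrix of $(u_{\ell-1}(x))_{x\in T}$ converges in probability to that given by $k_{\ell-1}$, where $k_0(x,x'):=\ip{x}{x'}$. Given the earlier layers, $Y_\ell\in\R^T$ is a normalized sum of i.i.d.\ centered vectors with bounded fourth moments. By the conditional central limit theorem, $(Y_1,\ldots,Y_L)$ converges in law to independent centered Gaussian vectors $(\zeta_1,\ldots,\zeta_L)$. Here $\zeta_\ell$ has the covariance of $\sigma(V_\ell)^2$, where $V_\ell$ is a centered Gaussian vector with covariance $k_{\ell-1}$. By \eqref{eq:polar}, $\sqrt N(|\Phi_L|^2-1)$ converges in law to $\zeta:=\sum_\ell\zeta_\ell$.

Projecting on the first Wiener chaos, and using $\E[\sigma(\xi)^2\xi]>1$, we obtain for $x\ne x'$
\[
\E\big(\zeta(x)-\zeta(x')\big)^2\ge\sum_{\ell=1}^L\E\big(V_\ell(x)-V_\ell(x')\big)^2=\sum_{\ell=0}^{L-1}\phi^{\circ\ell}(\sqrt2/L)^2\gtrsim\frac1L .
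\]
Fatou's lemma and Sudakov's minoration now give
\[
\liminf_{N\to\infty}\sqrt N\,\E[\Err_L\land1]\ge\E\max_{x\in T}\zeta(x)\gtrsim\sqrt{\frac{\log M}L}\asymp\sqrt L\,w .\qedhere
\]
\end{proof}

\section{Conclusions, Discussion, and Future Directions}\label{sec:conclusions}

We have characterized when the covariance function of a deep random ReLU network is uniformly close to its infinite-width limit: the number of neurons must dominate the sum of the depth and the squared expected supremum of the input set. We have also shown that the expected supremum does not grow through the layers. The reason that depth and complexity decouple is visible in Lemma \ref{lem:slope}. Each layer can distort norms in proportion to the current expected supremum, but each layer also reduces that quantity.

The threshold in Corollary \ref{cor:threshold} is sharp for every input set, and the $N^{-1/2}$ term in \eqref{eq:upper} is sharp in the worst case. We have not determined the rate in all regimes. In particular, we do not know whether the exponent $1/4$ in the depth-free term of \eqref{eq:upper} is optimal. The example in Theorem \ref{thm:lower} (B) suggests that a rate which is exact for each $T$ should depend on the geometry of $T$ at scales down to $1/L$.

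Our proofs use Gaussian weights, the absence of biases, and the homogeneity of the activation. It would be interesting to relax each of these. Another natural question is whether the additive threshold has an analogue for the neural tangent kernel, which depends discontinuously on the activation pattern.

\appendix

\section{Proof of Lemma \ref{lem:sectors}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:sectors}]
Let $q$ be one of $g^2$, $gh$, $h^2$ and $g^2\one_{\{|h|\le\tau|g|\}}$. The indicator of a sector is a signed sum of at most three indicators of sectors that start at argument zero, so it suffices to consider these. Symmetrize with independent signs $\epsilon_i$, and condition on the sample. After ordering the points by their argument, the supremum becomes a maximum of partial sums of $\epsilon_iq(g_i,h_i)$. L\'evy's maximal inequality \cite[Proposition 2.3]{lt} gives
\[
\Big\|\sup_S|(P_N-\E)(q\one_S)|\Big\|_{L^p}\lesssim\|P_N(\epsilon q)\|_{L^p}.
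\]
For the first three choices of $q$, Bernstein's inequality bounds the right-hand side by $C(\sqrt{p/N}+p/N)$. The tail bound follows from these moment bounds by Markov's inequality. For the last choice, take $p=2$ and use $\E[g^4\one_{\{|h|\le\tau|g|\}}]\lesssim\tau$.

Finally, write $\psi=\int_0^\infty(\one_{\{\psi>s\}}-\one_{\{\psi<-s\}})\,ds$. Each level set is a union of a bounded number of sectors contained in $\{|h|\le\tau|g|\}$, and it is empty for $s\ge\sup|\psi|$.
\end{proof}

\section{Proof of Lemma \ref{lem:chord}}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:chord}]
Since $\mathsf K'(\cos\theta)=1-\theta/\pi$, we have $\phi(t)^2=2\int_0^ts\,\lambda(s)\,ds$ with $\lambda(s):=1-\frac2\pi\arcsin(s/2)$. The function $\lambda$ is decreasing and satisfies $1-s/2\le\lambda(s)\le1-s/\pi$ on $[0,2]$. The lower bound gives $\phi(t)^2\ge t^2(1-t/3)$. Monotonicity gives $\phi(t)^2\ge t^2\lambda(t)$, and hence
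\[
0\le\phi'(t)=\frac{t\lambda(t)}{\phi(t)}\le\sqrt{\lambda(t)}\le1-\frac t{2\pi}.
\]
Integrating, $\phi(t)\le t-t^2/(4\pi)$. Thus $1/\phi(t)\ge1/t+1/(4\pi)$, which yields the last claim.
\end{proof}

\end{document}
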